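# AN INTERPOLATION APPROACH FOR THE WEAK APPROXIMATION OF STOCHASTIC DELAY EQUATIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Clément, Kohatsu-Higa and Lamberton that the Euler scheme for a stochastic delay equation with nondegenerate solution has weak order one for bounded measurable test functions. We join two Euler schemes by a path of recursions and differentiate along the path. The basic computation is finite-dimensional and consists of the chain rule and two Gaussian integrations by parts. It also yields their error expansion for regular data, and determines its constant when the delay measure has atoms.

**1. Introduction.** The Euler scheme with step $h$ approximates the paths of a diffusion to order $\sqrt h$ and its law to order $h$. The second fact is usually derived from the Kolmogorov equation; see [17] for smooth test functions and [2] for measurable ones. For equations with memory, no finite-dimensional Kolmogorov equation is available.

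Clément, Kohatsu-Higa and Lamberton [6], building on [9, 11], obtained weak order one for delay equations by linearizing the error and passing to the adjoint equation. They give an expansion of the error for $\mathcal C_b^3$ data ([6], Theorem 10) and a bound of order $h$ for bounded measurable test functions ([6], Theorem 13). Most of their work goes into the Malliavin derivatives of the adjoint equation and into further duality formulae for the derivatives of the error.

Other treatments also use an infinite-dimensional calculus. Discrete delays are handled by anticipating calculus in [5]; see [18] for measurable test functions. Path functionals of diffusions are studied by functional Itô calculus in [12], and regular Volterra equations by Markovian lifts in [4, 7]. The general regularization lemmas of [1] give convergence in total variation, but with a loss in the rate.

Here we derive both results of [6] from one finite-dimensional identity. We compare the schemes with steps $h$ and $h/m$, which are functions of the same Brownian increments, and we interpolate between their *recursions*. The derivative along the interpolation is explicit, so there is no error equation to solve. Two Gaussian integrations by parts turn its expectation into an integral against a kernel of mass $O(h)$, uniformly in $m$. The abstract duality theorems of [6] are not needed. Apart from basic stochastic calculus, the only outside estimate we use is the continuity of the divergence, which enters for irregular functions, as it does in [6].

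Several ingredients are borrowed. Integrating by parts twice to gain the factor $h$ comes from [6, 9, 11], and we follow [6] in deducing the nondegeneracy of the scheme from that of the limit. Differentiation along a path followed by Gaussian integration by parts is the familiar proof of Slepian's inequality. Our chain rule identity is a discrete Alekseev–Gröbner formula (see [10] for a stochastic version), and our operator $\nabla$ is a form of the vertical derivative of [8]. The weight $\gamma/(\gamma+h)$ is of the kind used in [14]. That the $L^1$ distance between kernels can control a weak error was shown for the rough Heston model in [3].

Section 2 shows the computation on an example. Section 3 establishes the interpolation formula and the expansion (Theorem 5). Section 4 proves the main result, the bound for measurable functions (Theorem 9). It depends only on Sections 3.1–3.3.

**2. The example of a driftless diffusion.** This section is only an illustration. Consider $dX_t=\sigma(X_t)\,dW_t$, and let $w_0,\dots,w_{N-1}$ be the Brownian increments on a grid of step $\varepsilon=h/m=T/N$. With $i^*=m\lfloor i/m\rfloor$, set
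$$x_{i+1}=x_i+\sigma(z_i)w_i,\qquad z_i=(1-a)x_{i^*}+ax_i .$$
This is the Euler scheme with step $h$ when $a=0$, and with step $\varepsilon$ when $a=1$. Let $\nabla_ix_N$ be the derivative of $x_N$ with respect to a quantity added at step $i$. The chain rule gives
$$\partial_ax_N=\sum_i(x_i-x_{i^*})\sigma'(z_i)w_i\nabla_ix_N=\sum_i\sum_{i^*\le j<i}w_iw_j\,\sigma(z_j)\sigma'(z_i)\nabla_ix_N .$$
So $\partial_a\mathbb Ef(x_N)$ is a sum of at most $Nm$ terms of the form
$$\mathbb E[w_iw_jH]=\varepsilon^2\,\mathbb E[\partial_{w_i}\partial_{w_j}H].$$
The last expectation is bounded by Gronwall's lemma, and $Nm\varepsilon^2=Th$. Letting $m\to\infty$ gives weak order one. The Markov property played no part.

**3. Interpolation between two schemes and application to delay equations.**

3.1. *Setting and a linear estimate.* Let $W$ be a real Brownian motion on $[0,T]$, with completed natural filtration $(\mathcal F_t)$. Fix $r>0$, $\xi\in\mathcal C^1([-r,0])$ and a finite measure $\nu$ on $[-r,0]$, of total variation $\|\nu\|$. We write $\mathcal C_b^l$ for the $\mathcal C^l$ functions whose derivatives of orders $1,\dots,l$ are bounded; the function itself may be unbounded. Throughout, $b,\sigma\in\mathcal C_b^3$.

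The delay equation is
$$dX_t=\sigma(Z_t)\,dW_t+b(Z_t)\,dt,\qquad Z_t=\Lambda_tX:=\int_{-r}^0X_{t+u}\,\nu(du),\tag{1}$$
with $X=\xi$ on $[-r,0]$. It has a unique solution, which is bounded in every $L^p$ (see [13]). Hence $\|X_t-X_s\|_p\le C|t-s|^{1/2}$.

For $h=r/n$, put
$$\eta_h(t)=h\lfloor t/h\rfloor,\qquad \tau_h(t,u)=\eta_h(t)+\eta_h(u),\qquad \Lambda^h_tx=\int_{-r}^0x_{\tau_h(t,u)}\,\nu(du).$$
The Euler scheme $X^h$ of [6] is the solution of (1) with $\Lambda^h$ in place of $\Lambda$. Constants $C$ never depend on $h$, on the parameters $m$ and $a$ below, or on time variables.

LEMMA 1. *Let $p\ge2$ and $L_tx=\int x\,d\mu_t$, where $(\mu_t)$ is a deterministic measurable family of measures, with $\mu_t$ carried by $[-r,t]$ and $\|\mu_t\|\le\|\nu\|$. Let $\lambda,\kappa,R,A,B$ be measurable adapted processes with $|\lambda|,|\kappa|\le M$ and*
$$K:=\sup_t\|R_t\|_p^2+\int_0^T(\|A_s\|_p^2+\|B_s\|_p^2)\,ds<\infty .$$
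*Then the equation*
$$Y_t=R_t+\int_0^t(\lambda_sL_sY+A_s)\,dW_s+\int_0^t(\kappa_sL_sY+B_s)\,ds,\tag{2}$$
*with $Y=0$ at negative times, has a unique adapted solution bounded in $L^p$. It satisfies $\sup_t\|Y_t\|_p^2\le CK$, where $C$ depends only on $p,M,T,\|\nu\|$.*

PROOF. Let $\varphi(t)=\sup_{s\le t}\|Y_s\|_p^2$. The Burkholder–Davis–Gundy and Minkowski inequalities give $\varphi(t)\le CK+C\int_0^t\varphi(s)\,ds$, and Gronwall's lemma applies. The same inequality makes the Picard iterates converge. □

3.2. *The interpolated scheme and its derivatives.* Let $m\ge1$ be an integer, $\varepsilon=h/m$ and $a\in[0,1]$. Denote by $(\bar X,\bar Z)$ the solution of (1) with $\Lambda$ replaced by
$$\bar\Lambda=(1-a)\Lambda^h+a\Lambda^\varepsilon .$$
Then $V=\bar X_T$ equals $X_T^h$ for $a=0$ and $X^\varepsilon_T$ for $a=1$.

We have $\|(\bar\Lambda_t-\Lambda_t)X\|_p\le C\sqrt h$. By the mean value theorem, $\bar X-X$ satisfies (2) with $L=\bar\Lambda$, $R=0$, and $A,B$ of order $\sqrt h$ in $L^p$. Therefore
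$$\|\bar X_t-X_t\|_p+\|\bar Z_t-Z_t\|_p\le C\sqrt h .\tag{3}$$

We abbreviate $\sigma_t=\sigma(Z_t)$, $\sigma'_t=\sigma'(Z_t)$, $\bar\sigma_t=\sigma(\bar Z_t)$, and so on. For $s<0$ we set $\sigma_s=\bar\sigma_s=0$ and $b_s=\bar b_s=\xi'_s$.

Let $t_i=i\varepsilon\wedge T$, $\varepsilon_i=t_{i+1}-t_i$ and $w_i=W_{t_{i+1}}-W_{t_i}$. On $[t_i,t_{i+1})$, the process $\bar Z$ is constant and is an affine function of $\bar X_{t_0},\dots,\bar X_{t_i}$. Introduce auxiliary real variables $y_i$ and consider the recursion
$$\bar X_{t_{i+1}}=\bar X_{t_i}+\sigma(\bar Z_{t_i})w_i+b(\bar Z_{t_i})\varepsilon_i+y_i .\tag{4}$$
It makes each $\bar X_{t_i}$ a function of the finitely many variables $(w,y,a)$, as smooth as $b$ and $\sigma$. For $t\in[t_i,t_{i+1})$, write
$$D_t=\partial/\partial w_i,\qquad \nabla_t=\partial/\partial y_i .$$
After differentiating we always set $y=0$. Thus $D$ is the usual Malliavin derivative. For fixed $h$ and $m$, all these derivatives grow at most polynomially in $w$, uniformly in $a$. This justifies differentiation in $a$ under expectations, and the Gaussian integration by parts
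$$\mathbb E[w_iH]=\varepsilon_i\,\mathbb E[\partial H/\partial w_i].\tag{5}$$

LEMMA 2. *Let $b,\sigma\in\mathcal C_b^l$ and $p\ge2$. The partial derivatives of order at most $l$ of $\bar X_{t_i}$ and $\bar Z_{t_i}$ with respect to $(w,y)$ are bounded in $L^p$, uniformly in $h,m,a,i$ and in the choice of variables.*

PROOF. It suffices to treat $\bar X$. We use induction on the order; order zero follows from (3). Let $\partial$ be a partial derivative of order $q\ge1$. Summing (4) and differentiating, we get
$$\partial\bar X_{t_i}=R_{t_i}+\sum_{j<i}\big(\partial[\sigma(\bar Z_{t_j})]\,w_j+\partial[b(\bar Z_{t_j})]\,\varepsilon_j\big).$$
Here $R_{t_i}$ collects the terms in which a derivative falls on an explicit $w_j$ or $y_j$. There are at most $q$ of them, and each is either $1$ or a derivative of order $q-1$ of some $\sigma(\bar Z_{t_j})$. Moreover,
$$\partial[\sigma(\bar Z_{t_j})]=\bar\sigma'_{t_j}\,\bar\Lambda_{t_j}(\partial\bar X)+A_{t_j},$$
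where $A_{t_j}$ is a polynomial, with bounded coefficients, in derivatives of $\bar Z_{t_j}$ of order less than $q$. The same holds for $b$, with a remainder $B_{t_j}$.

Extend $R,A,B$ as step processes. They are adapted and, by induction and Hölder's inequality, bounded in $L^p$. The $\partial\bar X_{t_i}$ are the grid values of the corresponding solution of (2), so Lemma 1 concludes. □

3.3. *The interpolation formula.* Define
$$k(t,s)=\nu\{u:\ \tau_h(t,u)\le s<\tau_\varepsilon(t,u)\}.$$
Since $\tau_h\le\tau_\varepsilon\le t+u<\tau_h+2h$, we have
$$|k(t,s)|\le\|\nu\|,\qquad \int_{-r}^T|k(t,s)|\,ds\le2\|\nu\|h .\tag{6}$$
The kernel $k$ is constant on the cells of the grid, and
$$\rho_t:=(\Lambda_t^\varepsilon-\Lambda_t^h)\bar X=\int_0^Tk(t,s)\bar\sigma_s\,dW_s+\int_{-r}^Tk(t,s)\bar b_s\,ds .\tag{7}$$

PROPOSITION 3. *Let $G$ be a $\mathcal C^2$ function of $w$ whose derivatives have polynomial growth. Then*
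$$\mathbb E[G\,\partial_aV]=\int_0^T\!\!\int_{-r}^Tk(t,s)\,\mathbb E\big[(\bar b_s+\bar\sigma_sD_s)(\bar b'_t+\bar\sigma'_tD_t)(G\,\nabla_tV)\big]\,ds\,dt .\tag{8}$$

PROOF. With the past held fixed, the right-hand side of (4) has derivative $\rho_{t_i}(\bar\sigma'_{t_i}w_i+\bar b'_{t_i}\varepsilon_i)$ with respect to $a$, and derivative $1$ with respect to $y_i$. Adding the contributions of all the steps, the chain rule gives
$$\partial_aV=\sum_i\rho_{t_i}(\bar\sigma'_{t_i}w_i+\bar b'_{t_i}\varepsilon_i)\,\nabla_{t_i}V .\tag{9}$$
Multiply by $G$ and apply (5). As $\rho_{t_i}\bar\sigma'_{t_i}$ does not depend on $w_i$, we obtain
$$\mathbb E[G\,\partial_aV]=\int_0^T\mathbb E\big[\rho_t\,(\bar b'_t+\bar\sigma'_tD_t)(G\,\nabla_tV)\big]\,dt .$$
Now insert (7), whose stochastic integral is $\sum_jk(t,t_j)\bar\sigma_{t_j}w_j$. As $\bar\sigma_{t_j}$ does not depend on $w_j$, a second application of (5) gives (8). □

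For $f\in\mathcal C_b^3$, take $G=f'(V)$. The expectation on the right of (8) is bounded by Lemma 2, so $|\partial_a\mathbb Ef(V)|\le Ch$ by (6). Integrate in $a$ and let $m\to\infty$, using (3) for the step $\varepsilon$. This already proves
$$|\mathbb Ef(X_T)-\mathbb Ef(X_T^h)|\le Ch .\tag{10}$$

3.4. *Expansion of the error for regular functions.* Let $f\in\mathcal C_b^3$, $F=f(X_T)$ and $\bar F=f(V)$. We obtain the expansion by passing to the limit in (8).

The variables $w_i$ and $y_i$ enter (4) only through $\bar\sigma_{t_i}w_i+y_i$. Hence the identity
$$D_sH=\bar\sigma_s\nabla_sH\tag{11}$$
holds for $H=\bar F$ and $H=\bar Z_t$, for all $y$. If $s\le t$, then $\nabla_t\bar\sigma_s=0$, so (11) also holds for $\nabla_t\bar F$ and $\nabla_t^2\bar F$. It therefore holds for
$$\bar U_t:=(\bar b'_t+\bar\sigma'_tD_t)\nabla_t\bar F=\bar b'_t\nabla_t\bar F+\bar\sigma_t\bar\sigma'_t\nabla_t^2\bar F .$$
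With $\bar g(t,s)=\mathbb E[\bar b_s\bar U_t+\bar\sigma_s^2\nabla_s\bar U_t]$, formula (8) now gives
$$\mathbb Ef(X_T^\varepsilon)-\mathbb Ef(X_T^h)=\int_{-r}^0\!\int_0^T\!\!\int_0^1\!\int_{\tau_h(t,u)}^{\tau_\varepsilon(t,u)}\bar g(t,s)\,ds\,da\,dt\,\nu(du).\tag{12}$$

We next define the same objects for $X$. Let $\chi=\mathbb 1_{(0,\infty)}+\frac12\mathbb 1_{\{0\}}$. For $S=(s_1,\dots,s_l)\in[0,T)^l$ with $1\le l\le3$, define $\nabla_SX=\nabla_{s_1}\cdots\nabla_{s_l}X$ by the variational equations
$$\begin{gathered}\nabla_SX_t=\mathbb 1_{\{l=1\}}\chi(t-s_1)+Y_t^S,\qquad \nabla_SZ_t=\Lambda_t\nabla_SX,\\ Y_t^S=\int_0^t\nabla_S[\sigma(Z_v)]\,dW_v+\int_0^t\nabla_S[b(Z_v)]\,dv,\end{gathered}\tag{13}$$
with $Y^S=0$ at negative times. Here and below, $\nabla$ acts on products and compositions by the usual rules. Given the lower orders, the equation for $Y^S$ has the form (2). So $Y^S$ is well defined, and it is bounded and $\frac12$-Hölder in every $L^p$, uniformly in $S$.

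Replace $(\Lambda,Z,\chi)$ in (13) by $(\bar\Lambda,\bar Z,\mathbb 1_{(0,\infty)})$, and call the resulting processes $\bar Y^S$. At grid times, these equations are exactly the derivatives of (4) in $y$.

LEMMA 4. *If $h\to0$ and $\bar S\to S$ in $[0,T)^l$, with $m$ and $a$ arbitrary, then $\sup_t\|\bar Y_t^{\bar S}-Y^S_t\|_p\to0$ for all $p\ge2$. The map $S\mapsto Y^S$ is continuous for the same norms.*

PROOF. If $\bar s\to s$, then $\bar\Lambda_v\mathbb 1_{(\bar s,\infty)}\to\Lambda_v\chi(\cdot-s)$ unless $s-v$ is an atom of $\nu$. This excludes only countably many $v$. Also, $\|(\bar\Lambda_v-\Lambda_v)Y^{S}\|_p\le C\sqrt h$ for every $S$.

Argue by induction on $l$. The difference $\bar Y^{\bar S}-Y^S$ satisfies (2) with $L=\bar\Lambda$, $\lambda=\bar\sigma'$, $\kappa=\bar b'$, $R=0$, and with $A_v,B_v$ bounded in $L^p$. By the two facts above, (3) and the induction hypothesis, $A_v$ and $B_v$ tend to $0$ in $L^p$ for almost every $v$. Lemma 1 and dominated convergence give the first claim. The same argument with $\Lambda$ in place of $\bar\Lambda$ gives the second. □

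For $-r\le s\le t$ and $0\le t<T$, set
$$U_t=b'_t\nabla_tF+\sigma_t\sigma'_t\nabla_t^2F,\qquad g(t,s)=\mathbb E[b_sU_t+\sigma_s^2\nabla_sU_t].$$
The function $g$ is bounded. Explicitly, for $s\ge0$,
$$\nabla_sU_t=\big(b''_t\nabla_tF+(\sigma\sigma')'_t\nabla_t^2F\big)\nabla_sZ_t+b'_t\nabla_s\nabla_tF+\sigma_t\sigma'_t\nabla_s\nabla_t^2F .\tag{14}$$

THEOREM 5. *If $f,b,\sigma\in\mathcal C_b^3$, then*
$$\mathbb Ef(X_T)-\mathbb Ef(X_T^h)=\int_{-r}^0\Big(\frac h2+u-\eta_h(u)\Big)\int_0^Tg(t,t+u)\,dt\,\nu(du)+o(h).\tag{15}$$

PROOF. Take $m=n$, so that $\varepsilon=h^2/r$. By (10), the left-hand sides of (12) and (15) differ by $O(h^2)$.

Fix $a$, $u$ and $t<T$ with $t+u\ne0$. Let $h\to0$ and $s\in[\tau_h(t,u),\tau_\varepsilon(t,u))$, so that $s\to t+u$. By (3) and Lemma 4, all the ingredients of $\bar g(t,s)$ converge in every $L^p$ to those of $g(t,t+u)$, with one exception. When $t+u>0$, the factor $\nabla_s\bar Z_t$ contains the number
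$$\bar\Lambda_t\mathbb 1_{(s,\infty)}=\int_{-r}^0\big((1-a)\mathbb 1_{\{\tau_h(t,v)>s\}}+a\mathbb 1_{\{\tau_\varepsilon(t,v)>s\}}\big)\,\nu(dv).$$
The integrand tends to $1$ for $v>u$, tends to $0$ for $v<u$, and equals $a$ for $v=u$. So the limit of $\bar g(t,s)$ is $g(t,t+u)$ computed with $\chi(0)=a$. By (14), this is affine in $a$, and its integral over $[0,1]$ is $g(t,t+u)$.

Divide (12) by $h$ and use dominated convergence. We find that the error equals
$$\int_{-r}^0\!\int_0^T(\tau_\varepsilon-\tau_h)(t,u)\,g(t,t+u)\,dt\,\nu(du)+o(h).$$
Finally, $\tau_\varepsilon-\tau_h=(t-\eta_h(t))+(u-\eta_h(u))+O(h^2)$, and $(t-\eta_h(t))/h$ tends weakly to $\frac12$ in $L^2[0,T]$. □

It remains to compare $g$ with the expression in [6]. On square integrable adapted processes, extended by zero to negative times, define the bounded operators $\alpha(Y)_t=\sigma'_t\Lambda_tY$ and $\beta(Y)_t=b'_t\Lambda_tY$. Write $H=\mathbb EH+\int_0^TJ_s(H)\,dW_s$ for the Itô representation of $H$. Let $\theta$ solve $\theta=\alpha^*(Q)+\beta^*(P)$, where
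$$\Theta_t=f'(X_T)+\int_t^T\theta_v\,dv,\qquad P_t=\mathbb E(\Theta_t|\mathcal F_t),\qquad Q=J(\Theta_0).$$
There is exactly one solution. Indeed, the linear part of this equation is the adjoint of $Y\mapsto Y-\int_0^\cdot\alpha(Y)\,dW-\int_0^\cdot\beta(Y)\,dv$, which Picard iteration inverts.

Theorem 10 of [6] is (15) with $g(t,s)$ replaced by $\mathbb E[b_sU_t^0+\sigma_sD_sU_t^0]$, where $U_t^0=b'_t\Theta_t+\sigma'_tD_t\Theta_0$. By the Clark–Ocone formula $J_s(H)=\mathbb E(D_sH|\mathcal F_s)$, that expression equals, almost everywhere on $\{s<t\}$,
$$g^0(t,s)=\mathbb E[b_s\hat U_t+\sigma_sJ_s(\hat U_t)],\qquad \hat U_t=b'_tP_t+\sigma'_tQ_t .$$
This form requires no differentiability of $\theta$.

PROPOSITION 6. *We have $g^0=g$ almost everywhere on $\{s<t\}$.*

PROOF. Apply the Clark–Ocone formula to $\nabla_t\bar F$ and $\bar U_t$, use (11), and let $h\to0$ by Lemma 4. For $H=\nabla_tF$ and $H=U_t$, this gives
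$$J_s(H)=\sigma_s\mathbb E(\nabla_sH|\mathcal F_s)\qquad\text{for almost every }s\in(0,t).\tag{16}$$
It is therefore enough to show that $\hat U_t=\mathbb E(U_t|\mathcal F_t)$ for almost every $t$.

We have $dP_v=-\theta_v\,dv+Q_v\,dW_v$ and $P_T=f'(X_T)$. Let $\zeta$ be bounded and $\mathcal F_t$-measurable, and let $Y=\zeta\nabla_tX$, which vanishes before $t$. Itô's product formula on $(t,T]$ gives
$$\mathbb E[\zeta\nabla_tF]-\mathbb E[\zeta P_t]=\mathbb E\int_0^T\big(Q\,\alpha(Y)+P\,\beta(Y)-\theta Y\big)_v\,dv=0 .$$
So $P_t=\mathbb E(\nabla_tF|\mathcal F_t)$. Applying $J_s$ and using (16), we get, for almost every $s\in(0,t)$,
$$Q_s-\int_s^tJ_s(\theta_v)\,dv=\sigma_s\mathbb E(\nabla_s\nabla_tF|\mathcal F_s).$$
Let $t\downarrow s$ along the rationals. The integral tends to $0$ for almost every $s$, since $\mathbb E\iint J_s(\theta_v)^2\,ds\,dv<\infty$. By Lemma 4, $Q_s=\sigma_s\mathbb E(\nabla_s^2F|\mathcal F_s)$. These formulae for $P$ and $Q$ prove the claim. □

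REMARK 7. Formula (15) evaluates $g$ on the lines $s=t+u$, so the choice of version matters when $\nu$ is singular. If $\nu$ has no atoms, $g$ is continuous off $s=0$, and Theorem 5 is Theorem 10 of [6] for the continuous version.

At an atom $u$, the value of $D_{t+u}U^0_t$ needs a convention, and Theorem 5 shows that $\chi(0)=\frac12$ is the right one. The limit from $s<t+u$, which the hypothesis of [6], Lemma 9, suggests, is in general not correct. For example, take $\nu=\delta_0$, $\sigma=1$ and $\phi(t,x)=\mathbb E(f(X_T)|X_t=x)$. Then
$$g(t,t)=\mathbb E\big[\big((bb'+\tfrac12b'')\partial_x\phi+b'\partial_x^2\phi\big)(t,X_t)\big],$$
in agreement with the classical expansion [17]. The one-sided limit has $b''$ in place of $\frac12b''$.

**4. Bounded measurable test functions.**

4.1. *Nondegeneracy of the interpolated scheme.* Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2[0,T]$ and $\gamma_H=\langle DH,DH\rangle$. We now assume that $b,\sigma\in\mathcal C_b^\infty$ and that
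$$\mathbb E[\gamma_{X_T}^{-p}]<\infty\qquad\text{for all }p>1.\tag{17}$$

Let $\|\cdot\|_{l,p}$ be the norm of the Sobolev space $\mathbb D^{l,p}$, and let $\delta$ be the adjoint of $D$. We only apply $\delta$ to step processes that are smooth functions of $w$, for which
$$\delta(v)=\sum_i(v_{t_i}w_i-\varepsilon_iD_{t_i}v_{t_i}).$$
The operator $\delta$ is continuous from $\mathbb D^{l+1,p}(L^2[0,T])$ to $\mathbb D^{l,p}$ ([15], Proposition 1.5.7; this rests on Meyer's inequalities [16]). By Minkowski's inequality, for $p\ge2$,
$$\|\delta(v)\|_{l,p}^2\le C\int_0^T\|v_t\|_{l+1,p}^2\,dt .\tag{18}$$

Write $H\in\mathcal B$ if every norm $\|H\|_{l,p}$ is bounded uniformly in $h,m,a$ and in any time variables on which $H$ depends. The class $\mathcal B$ is stable under sums, products and time integrals, and under $\delta$ by (18). By Lemma 2, it contains $V,\bar\sigma_t,\bar b_t,\bar\sigma'_t,\bar b'_t$ and all their partial derivatives in $(w,y)$. It therefore contains $\gamma:=\gamma_V$ and its partial derivatives in $w$.

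LEMMA 8. *Both $h^{-1/2}\partial_aV$ and $(\gamma+h)^{-1}$ belong to $\mathcal B$.*

PROOF. By (6), $\int k(t,s)^2\,ds\le Ch$. So (7) and (18) give $h^{-1/2}\rho_t\in\mathcal B$. The first claim follows, because (9) can be written
$$\partial_aV=\delta(\rho\,\bar\sigma'\,\nabla V)+\int_0^T\rho_t(\bar b'_t+\bar\sigma'_tD_t)\nabla_tV\,dt .$$

Integrating in $a$ gives $\|V-X_T^h\|_{1,p}\le C\sqrt h$, and in particular $\|X_T^{h/2}-X_T^h\|_{1,p}\le C\sqrt h$. Hence $(X_T^{h/2^j})_j$ is a Cauchy sequence in $\mathbb D^{1,p}$. Its limit is $X_T$ by (3), and summing a geometric series yields $\|X_T-V\|_{1,p}\le C\sqrt h$.

Thus $\Gamma=h^{-1}\gamma_{X_T-V}$ is bounded in every $L^p$. Since
$$\gamma_{X_T}\le2\gamma+2h\Gamma\le2(1+\Gamma)(\gamma+h),$$
assumption (17) shows that $(\gamma+h)^{-1}$ is bounded in every $L^p$. Its derivatives are polynomials in itself and in the derivatives of $\gamma$, so it belongs to $\mathcal B$. □

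4.2. *The rate of convergence in total variation.* We can now prove Theorem 13 of [6].

THEOREM 9. *Let $b,\sigma\in\mathcal C_b^\infty$ and assume (17). There is a constant $C$ such that, for every bounded measurable $f$ and every $h=r/n$,*
$$|\mathbb Ef(X_T)-\mathbb Ef(X_T^h)|\le C\|f\|_\infty h .$$

PROOF. The total variation of a finite signed measure on $\mathbb R$ is the supremum of its integrals against smooth compactly supported functions bounded by $1$. We may therefore assume that $f$ is such a function.

Let $\Psi=\gamma^6(\gamma+h)^{-6}$. Then
$$0\le1-\Psi\le\frac{6h}{\gamma+h},\qquad |\partial_a\Psi|\le\frac{12h\,|\langle DV,D\partial_aV\rangle|}{(\gamma+h)^2}.$$
By Lemma 8, both bounds have expectation at most $Ch$. Integrating $\partial_a\mathbb E[\Psi f(V)]$ over $[0,1]$, we deduce that
$$|\mathbb Ef(X_T^\varepsilon)-\mathbb Ef(X_T^h)|\le Ch+\int_0^1\big|\mathbb E[\Psi f'(V)\,\partial_aV]\big|\,da .\tag{19}$$

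Apply Proposition 3 with $G=\Psi f'(V)$, and expand by the product rule. In a term containing $f^{(j)}(V)$, at most $3-j$ derivatives have fallen on $\gamma^6$. Such a term keeps a factor $\gamma^{3+j}$, and $3+j\ge2j$ for $j\le3$. By Lemma 8, the expectation on the right of (8) therefore has the form
$$\sum_{j=1}^3\mathbb E[f^{(j)}(V)\gamma^{2j}H_j],\tag{20}$$
where the $H_j\in\mathcal B$ do not depend on $f$.

Now $f^{(j)}(V)\gamma=\langle D[f^{(j-1)}(V)],DV\rangle$. So for $H\in\mathcal B$ and $j\ge1$,
$$\mathbb E[f^{(j)}(V)\gamma^{2j}H]=\mathbb E[f^{(j-1)}(V)\,\delta(\gamma^{2j-1}H\,DV)]=\mathbb E[f^{(j-1)}(V)\gamma^{2j-2}\tilde H],$$
where
$$\tilde H=\gamma\,\delta(H\,DV)-(2j-1)H\langle D\gamma,DV\rangle\in\mathcal B .$$
At most three such steps remove all the derivatives from $f$. Hence (20) is bounded by a constant independent of $f,h,m,a,s,t$.

By (8), (6) and (19), we obtain $|\mathbb Ef(X_T^\varepsilon)-\mathbb Ef(X_T^h)|\le Ch$. As $m\to\infty$, $\mathbb Ef(X_T^\varepsilon)\to\mathbb Ef(X_T)$ by (3), and the theorem follows. □
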